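\documentclass[aps,nofootinbib,11pt]{revtex4-1}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Fi}{F_{\mathrm{in}}}
\newcommand{\Fo}{F_{\mathrm{out}}}
\newcommand{\Ph}{\Phi_{\mathrm{in}}}
\newcommand{\Po}{\Phi_{\mathrm{out}}}
\newcommand{\ti}{t_{\mathrm{in}}}
\newcommand{\tout}{t_{\mathrm{out}}}

\begin{document}

\title{THE TEMPERATURE OF A MASSLESS FIREWALL}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Israel has pictured the apparent horizon of a black hole as a shell that is hot
but nearly massless. We find its temperature in his (1+1)-dimensional model,
with $N$ fields and full back-reaction. An exact equation on the horizon shows
that, in every quantum state, a timelike apparent horizon has a long-time
root-mean-square acceleration of at least $1/\lambda$, where
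$\lambda^2=N\hbar/12\pi$. The bound is sharp. A hole formed by a collapsing null
shell attains it, with relative error of order $\lambda^2/r^2$, until its radius
$r$ is a fixed multiple of $\lambda$. In its own rest frame the horizon then
radiates thermally at the temperature $\sqrt{3\hbar/\pi N}$ and with the power
$c^5/4G$, whatever the mass of the hole.
\end{abstract}
\maketitle

\section{Introduction}

An observer who hovers near a black hole finds the quantum fields hot, while one
who falls past finds almost nothing. Israel \cite{Israel} has turned this
contrast into a picture of the apparent horizon. The local ground state has
negative energy, Hawking radiation makes good the deficit, and the result is a
shell with much heat and almost no gravitating mass. Borrowing a term from
\cite{AMPS}, he called it a massless firewall, and he supported the picture with
a (1+1)-dimensional model.

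How hot is this shell? The argument of \cite{Israel} cannot say. It refers
everything to observers at fixed radius, whose acceleration and local
temperature are infinite at the horizon. It is also confined to the Unruh state,
and it imposes regularity at the horizon instead of deducing it from the
evolution.

A better frame is available. The apparent horizon of an evaporating hole is
timelike, so it has a proper time $\tau$, a proper acceleration $A$ and a ground
state of its own. In this frame the question has a finite answer. For $N$
massless fields, and with $G=c=1$, put
\begin{equation}\label{scales}
\lambda^2=\frac{N\hbar}{12\pi},\qquad
T_*=\frac{\hbar}{2\pi\lambda}=\sqrt{\frac{3\hbar}{\pi N}} .
\end{equation}
We shall prove three things about the nonlinear semiclassical equations of the
model.

(I) \emph{A timelike apparent horizon is hot in every state.} Over times long
compared with $\lambda$, its root-mean-square acceleration is at least
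$1/\lambda$. The outgoing energy flux measured from its ground state exceeds the
gravitating flux by at least $\frac14$, which is the thermal flux at temperature
$T_*$.

(II) \emph{A massless horizon has the least temperature allowed.} If the ingoing
modes are empty and the outgoing stress is weak, both bounds become equalities,
up to controlled errors.

(III) \emph{Collapse produces such a horizon and evaporation preserves it.} The
errors are of order $\lambda^2/r^2$ for a collapsing null shell, and they do not
accumulate over the life of the hole. The outgoing correlations on the horizon
are thermal at $T_*$ to this accuracy.

The closest earlier results are those of Ho and Matsuo \cite{HoMatsuo}. They
found that an observer riding the apparent horizon sees a negative \emph{influx}
of universal size, independent of $\hbar$. This is the ingoing half of the
picture, and we recover it below. Terno \cite{Terno} has treated the timelike
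horizon as a membrane and expressed its acceleration in terms of the evaporation
rate; a related calculation for a shell in a Vaidya metric is in \cite{Booth}.
The leading value $A\approx1/\lambda$ can be anticipated by inserting Hawking's
law in such formulae. What is new here is the exact equation for $A$, the bound
for all states, and the proof that the self-consistent solution attains it. The
geometry of that solution has been studied numerically \cite{PP} and by
approximation \cite{Bardeen,Massar,HMY}.

The idea of a surface with Planckian temperature is older. It belongs to the
stretched horizon \cite{STU}, whose position is chosen by hand. Accelerations of
the order of the species scale $1/\lambda$ \cite{Dvali} also occur in the
horizonless configurations studied by Yokokura \cite{Yokokura}. Here the field
equations fix both the surface and the numerical coefficient.

\section{Spherical Einstein Theory with Back-Reaction}

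We write the model of \cite{Israel} in double-null form,
\begin{equation}
\dd s^2=-e^{2\rho}\,\dd u\,\dd v+r^2\dd\Omega^2 .
\end{equation}
The two-dimensional stress $T_{ab}$ is $4\pi r^2$ times the four-dimensional
one, and there is no tangential pressure. Subscripts $u,v$ on scalars are
partial derivatives in this chart. The field equations are
\begin{gather}
r(r_{vv}-2\rho_vr_v)=-T_{vv},\qquad r(r_{uu}-2\rho_ur_u)=-T_{uu},\label{constr}\\
rr_{uv}+r_ur_v+\tfrac14e^{2\rho}=T_{uv},\qquad r_{uv}+r\rho_{uv}=0 .\label{wave}
\end{gather}

The trace anomaly $T^a_a=\frac12\lambda^2R$ and the conservation laws give
\cite{DFU}
\begin{equation}\label{stress}
T_{uv}=-\lambda^2\rho_{uv},\quad
T_{vv}=\lambda^2(\rho_{vv}-\rho_v^2)+\ti(v),\quad
T_{uu}=\lambda^2(\rho_{uu}-\rho_u^2)+\tout(u).
\end{equation}
The functions $\ti$ and $\tout$ specify the state. They are the energy fluxes
measured from the vacuum defined by the co-ordinates $v$ and $u$. From
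\eqref{wave} and \eqref{stress},
\begin{equation}\label{wave2}
\rho_{uv}=-\frac{r_{uv}}{r}=\frac{r_ur_v+\frac14e^{2\rho}}{s^2},
\qquad s\equiv\sqrt{r^2-\lambda^2}.
\end{equation}
We work throughout in $r>\lambda$.

If $v$ is replaced by another advanced time $\tau$, and a dot denotes
$\dd/\dd\tau$, then $\ti$ is replaced by
\begin{equation}\label{schw}
\Fi=\dot v^2\,\ti-\tfrac12\lambda^2\{v,\tau\},\qquad
\{v,\tau\}=\frac{\dddot v}{\dot v}-\frac32\frac{\ddot v^2}{\dot v^2}.
\end{equation}
The same rule holds for $\tout$. Radiation at temperature $T$ carries the flux
$N\pi T^2/12\hbar$, which equals $\frac14$ when $T=T_*$.

For (I) we need just one property of the state, the quantum energy inequality
\begin{equation}\label{QEI}
\int\ti\,g^2\,\dd v\;\ge\;-\lambda^2\int g_v^2\,\dd v
\qquad(g\ \text{real, smooth, of compact support}).
\end{equation}
Flanagan \cite{Flanagan} proved it for free massless scalars. Fewster and
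Hollands \cite{FH} proved it for unitary positive-energy conformal theories,
with $N$ the central charge. Adding a classical influx of positive energy
preserves it. Its form is the same in every advanced time: substituting
$g\to g\,\dot v^{1/2}$ and integrating by parts turns it, by \eqref{schw}, into
$\int\Fi g^2\dd\tau\ge-\lambda^2\int\dot g^2\dd\tau$.

\section{The Rest Frame of the Horizon}

Consider any timelike stretch of an apparent horizon $r_v=0$. In this section
only, label each light ray by the proper time $\tau$ at which it meets the
horizon. On the horizon we then have $u=v=\tau$, $\rho=0$ and
$\dd/\dd\tau=\partial_u+\partial_v$. Hence $\rho_u+\rho_v=0$, and the outward
acceleration is
\begin{equation}\label{Adef}
A=\rho_v-\rho_u=2\rho_v=-2\rho_u .
\end{equation}

Let $\Fi,\Fo$ be the values of $\ti,\tout$ in these co-ordinates, and let
$\Ph,\Po$ be those of $T_{vv},T_{uu}$. The $F$'s measure excitation above the
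ground state of the horizon's proper time: they are Israel's heat. The $\Phi$'s
are the fluxes that gravitate. Differentiating \eqref{Adef} along the horizon
gives $\rho_{vv}=\frac12\dot A-\rho_{uv}$ and
$\rho_{uu}=-\frac12\dot A-\rho_{uv}$. Also $T_{uv}=-\lambda^2/4s^2$, by
\eqref{wave2}. Thus
\begin{align}
\Ph&=\Fi-\tfrac14\lambda^2(A^2-2\dot A)+T_{uv},\label{Phin}\\
\Po&=\Fo-\tfrac14\lambda^2(A^2+2\dot A)+T_{uv}.\label{Phout}
\end{align}
The terms added to $F$ are the counterpart of the Boulware depression, and they
are finite.

Since $r_v$ vanishes all along the horizon, $r_{vv}=-r_{uv}$ there. The first
equations of \eqref{constr} and \eqref{wave} then give
\begin{equation}\label{influx}
\Ph=-rr_{vv}=rr_{uv}=T_{uv}-\tfrac14 .
\end{equation}
This is the universal negative influx of \cite{HoMatsuo}. Comparison with
\eqref{Phin} yields the exact horizon equation
\begin{equation}\label{horizon}
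\lambda^2\,(A^2-2\dot A)=1+4\Fi .
\end{equation}
The radius, the mass and the outgoing state have all dropped out. The $1$ on the
right is the integral of the scalar curvature of the horizon sphere, divided by
$8\pi$. So the mass independence that follows comes from the Gauss--Bonnet
theorem.

Now take a weight $g(\tau)$ supported in the stretch, with $\|g\|=1$ in
$L^2(\dd\tau)$. Write $\langle X\rangle=\int Xg^2\dd\tau$ and
$\gamma=\|\dot g\|$. An integration by parts gives
\begin{equation}\label{square}
\langle A^2\mp2\dot A\rangle=\|Ag\pm2\dot g\|^2-4\gamma^2 .
\end{equation}
Averaging \eqref{horizon} and using \eqref{QEI}, we obtain
\begin{equation}\label{slack}
\lambda^2\|Ag+2\dot g\|^2-1=4\bigl(\langle\Fi\rangle+\lambda^2\gamma^2\bigr)\ge0 .
\end{equation}
The triangle inequality now gives $\|Ag\|\ge\lambda^{-1}-2\gamma$ and
$\|Ag-2\dot g\|\ge\lambda^{-1}-4\gamma$. When $4\lambda\gamma\le1$ the second
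inequality may be squared. With \eqref{Phout}, \eqref{square} and $T_{uv}<0$, it
gives $\langle\Fo-\Po\rangle\ge\frac14-2\lambda\gamma+3\lambda^2\gamma^2$. This
proves our first result.

\medskip\noindent
\textbf{(I)} \emph{On any timelike stretch of an apparent horizon, in any state
obeying \eqref{QEI},}
\begin{equation}\label{boundA}
\langle A^2\rangle^{1/2}\ge\frac1\lambda-2\gamma ,
\end{equation}
\emph{and, provided $4\lambda\gamma\le1$,}
\begin{equation}\label{boundF}
\langle\Fo\rangle\ge\langle\Po\rangle+\tfrac14-2\lambda\gamma .
\end{equation}

On a stretch of proper duration $L$, a half-period of a sine (approximated by
smooth weights) gives $\gamma=\pi/L$, so the corrections disappear for
$L\gg\lambda$. We have not assumed that the hole is large, that it evolves
slowly, or that nothing falls in.

\section{Hawking Radiation at the Horizon}\label{secII}

We return to a general $u$, and let $v$ be the advanced time at past null
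infinity. By the \emph{Unruh condition} on a band of ingoing rays we shall mean
the following. On the band, $\ti=0$ and $r_u<0$. Towards past null infinity,
$r\to\infty$, $\rho$ and its $v$-derivatives tend to zero, and the
$v$-derivatives of $r$ remain bounded. This places no restriction on the
outgoing state.

Along each ingoing ray put $\partial_r=r_u^{-1}\partial_u$. As in
\cite{Israel}, define $\psi$ by the first of the equations
\begin{equation}\label{psi}
e^\psi=-\frac{e^{2\rho}}{2r_u},\qquad
\psi_r=\frac{T_{rr}}{r},\qquad T_{rr}\equiv\frac{T_{uu}}{r_u^2};
\end{equation}
the second follows from \eqref{constr}. The dimensionless quantity $T_{rr}$
measures the outgoing stress met by an infalling observer. To call the horizon
massless is to say that $T_{rr}$ is small.

The field equations simplify in the variables
\begin{equation}\label{vars}
w=r+s,\qquad y=sr_v,\qquad p=\rho_v+\frac{r_v}{w},\qquad P=p^2-p_v ,
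\end{equation}
which are modelled on the field redefinitions of \cite{BC}. One finds (Appendix
\ref{appA})
\begin{gather}
y_u=-\frac{re^{2\rho}}{4s},\qquad p_u=\frac{e^{2\rho}}{4sw},\qquad
P_u=\tfrac12e^{2\rho}\,yJ,\qquad J\equiv\frac1{s^2w^2}+\frac1{2s^4},\label{uder}\\
y_v=\lambda^2P+2py .\label{vder}
\end{gather}
The Unruh condition makes $p$, $P$ and their $v$-derivatives vanish at infinity.
On a ray that meets the horizon at $r=r_h$, therefore,
\begin{equation}\label{ints}
y=\int_{r_h}^r\frac{re^\psi}{2s}\,\dd r,\qquad
p=\int_r^\infty\frac{e^\psi}{2sw}\,\dd r,\qquad
P=\int_r^\infty e^\psi yJ\,\dd r .
\end{equation}

Outside the horizon $y>0$, so $P>0$ on it. There $y_v=\lambda^2P>0$ and
$y_u<0$. The horizon is thus a smooth curve with $\dd u/\dd v=-y_v/y_u>0$: it is
timelike. Let a prime denote $\dd/\dd v$ along it, and put $W=\tau'$. Then
\begin{equation}\label{W}
W^2=e^{2\rho}u'=4\lambda^2\,\frac srP,\qquad
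r'=u'r_u=-\tfrac12e^{-\psi}W^2 .
\end{equation}
Transforming \eqref{Adef} and \eqref{schw} to the present co-ordinates gives
\begin{equation}\label{AF}
A=\frac1W\Bigl(2p-\frac{W'}W\Bigr),\qquad
\Fi=\frac{\lambda^2}{2W^2}\Bigl(\frac{W''}W-\frac32\frac{W'^2}{W^2}\Bigr).
\end{equation}

All these quantities, including $W'$ and $W''$, are determined by $\psi$ on the
one ingoing ray. Suppose that $|T_{rr}|\le\delta$ on this ray for $r\ge r_h$,
and put
\begin{equation}
\eta=\delta+\lambda^2/r_h^2 .
\end{equation}
Rescale lengths and $v$ by constants so that $r=e^\psi=1$ at the horizon point
considered. Appendix \ref{appB} shows that, for small $\eta$,
\begin{equation}\label{est}
p=\tfrac14+O(\eta),\qquad W=\tfrac12\lambda\,[1+O(\eta)],\qquad
W'/W=O(\eta),\qquad W''/W=O(\eta).
\end{equation}
Here and below the constants implied by $O$ are pure numbers, independent of the
solution, of $N$ and of $\hbar$.

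From \eqref{AF} we get $\lambda A=1+O(\eta)$ and $\Fi=O(\eta)$. The horizon
equation \eqref{horizon} then gives $\lambda^2\dot A=O(\eta)$. Next,
$\dot r=r'/W$ follows from \eqref{W}, and $\Po=T_{rr}\dot r^2$. Finally
\eqref{Phout} determines $\Fo$. Restoring the scale, we have the second result.

\medskip\noindent
\textbf{(II)} \emph{There is a number $\eta_0>0$ with the following property. If
the Unruh condition holds and $\eta\le\eta_0$, then the apparent horizon is
timelike, and on it}
\begin{gather}
\lambda A=1+O(\eta),\qquad \Fo=\tfrac14+O(\eta),\qquad \Fi=O(\eta),\label{main1}\\
\Po=O(\delta\lambda^2/r^2),\qquad r\dot r=-\tfrac14\lambda\,[1+O(\eta)].\label{main2}
\end{gather}

The heat $\Fo$ is of order one, while the gravitating flux $\Po$ that goes with
it is of second order in small quantities.

It remains to show that this flux is thermal. In a collapse from the vacuum, the
outgoing modes are in the vacuum of some retarded time $U$. For the outgoing
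part $\phi$ of one field, the correlation function on the horizon is then
\begin{equation}
\mathcal G(\tau_1,\tau_2)=\langle\dot\phi(\tau_1)\dot\phi(\tau_2)\rangle
=-\frac{\hbar}{4\pi(\Xi-i0)^2},\qquad
\Xi=\frac{U(\tau_1)-U(\tau_2)}{[\dot U(\tau_1)\dot U(\tau_2)]^{1/2}} .
\end{equation}
As a function of $\tau_1$, $\Xi$ vanishes with unit slope at $\tau_2$. Because
$\Fo=-\frac12\lambda^2\{U,\tau\}$, it obeys
\begin{equation}
\lambda^2\ddot\Xi=\Fo\,\Xi .
\end{equation}
Take any stretch of horizon on which (II) applies, and let $\eta$ now be its
largest value there. By \eqref{main1},
$\alpha_-^2\le\Fo/\lambda^2\le\alpha_+^2$ with $2\lambda\alpha_\pm=1\pm C\eta$.
Sturm comparison gives, for every separation $\Delta=\tau_1-\tau_2\neq0$ in the
stretch,
\begin{equation}\label{sandwich}
\frac{\hbar\,\alpha_+^2}{4\pi\sinh^2\alpha_+\Delta}
\;\le\;-\mathcal G\;\le\;
\frac{\hbar\,\alpha_-^2}{4\pi\sinh^2\alpha_-\Delta}.
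\end{equation}
The two bounds are the thermal correlations at temperatures
$\hbar\alpha_\pm/\pi=T_*(1\pm C\eta)$.

A detector coupled to $\dot\phi$, with gap $\hbar\omega$ and a switching function
$\chi$ supported in the stretch, has the response
$\iint\chi(\tau_1)\chi(\tau_2)e^{-i\omega\Delta}\mathcal G\,\dd\tau_1\dd\tau_2$.
The difference between $\mathcal G$ and the thermal function at $T_*$ is smooth,
and it is at most the width of the band \eqref{sandwich}. The integral of that
width over $\Delta$ is $\hbar(\alpha_+-\alpha_-)/2\pi$. So \emph{for every gap
and every such switching, the response differs from that in a bath at $T_*$ by
at most $O(\eta)\,T_*\int\chi^2\dd\tau$.} For comparison, the thermal rate is
$\frac12\hbar\omega/(e^{\hbar\omega/T_*}-1)$.

\section{Collapse and Evaporation}\label{secIII}

So far masslessness has been a hypothesis. We now derive it from the evolution.

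Suppose the collapse is over by $v=0$, and impose the Unruh condition for $v>0$.
On the ray $v=0$ let there be an apparent horizon of radius $r_0$, and let
$T_{rr}$ be smooth and $O(r^{-2})$, with
\begin{equation}\label{data}
0\le T_{rr}\le\delta_0 .
\end{equation}
The basic example is a thin null shell of mass $M$ falling into the Minkowski
vacuum. On the shell $\rho=0$, $r=-u/2$ and $y=\frac12s-M$, so that $\delta_0=0$
and $r_0^2=4M^2+\lambda^2$. Appendix \ref{appC} constructs the solution with
data \eqref{data}.

Define
\begin{equation}\label{mus}
\sigma=s\psi_r=\frac srT_{rr},\qquad \mu=\tfrac12se^\psi-y,\qquad
\kappa=\frac{r\mu}{s^3}.
\end{equation}
In the Schwarzschild geometry $\mu$ is the mass and $\kappa$ is $M/r^2$. In
general (Appendix \ref{appA}),
\begin{equation}\label{transport}
\mu_r=\tfrac12e^\psi\sigma,\qquad
\sigma_v=2\kappa\Bigl(\frac{3\lambda^2}{2rs}-\sigma\Bigr).
\end{equation}
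As long as $\kappa\ge0$, the second equation makes $\sigma$ on each outgoing ray
a weighted mean of its initial value and of earlier values of
$3\lambda^2/2rs$.

Take a point $(u_1,v_1)$ of the horizon, of radius $r_h$, and consider its past
$\mathcal R=\{u\le u_1,\ 0\le v\le v_1\}$. Since the horizon is timelike, $y\le0$
on the edge $u=u_1$. Two things follow: $r\ge r_h$ throughout $\mathcal R$, and
$\mu>0$ on that edge.

We claim that $\mu>0$ in all of $\mathcal R$. On any ingoing ray where
$\sigma\ge0$, the first of equations \eqref{transport} shows that $\mu$ is least
at $u=u_1$, where it is positive. This applies at $v=0$. Since $\mu_v$ is bounded
in $\mathcal R$ (Appendix \ref{appC}), $\mu$ remains positive for a further
interval of $v$. The second equation keeps $\sigma\ge0$ up to and including the
end of any such interval, and the argument then applies again. So there is no
first ray on which positivity fails.

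It follows that $0\le\sigma\le\max(\delta_0,\,3\lambda^2/2r_hs_h)$ in
$\mathcal R$, where $s_h=s(r_h)$. For $r_h\ge2\lambda$ this implies
\begin{equation}\label{massless}
0\le T_{rr}\le2\max\bigl(\delta_0,\ \lambda^2/r_h^2\bigr).
\end{equation}
The bound does not depend on the elapsed time. Appendix \ref{appC} uses it to
continue the solution, which completes the proof of the third result.

\medskip\noindent
\textbf{(III)} \emph{There is a number $\epsilon_0>0$ with the following
property. If $\delta_0$ and $\lambda^2/r_0^2$ are less than $\epsilon_0$, the
apparent horizon persists as a smooth timelike curve until its radius has fallen
to $\lambda/\sqrt{\epsilon_0}$. The bound \eqref{massless} holds on and outside
it, and \eqref{main1}, \eqref{main2} hold along all of it with
$\eta\le3\max(\delta_0,\lambda^2/r_h^2)$.}
\medskip

For the thin shell, $\eta=O(\lambda^2/r^2)$, and \eqref{sandwich} applies with
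$U=u$. Integrating \eqref{main2} shows that the area falls linearly in proper
time:
\begin{equation}\label{life}
\tau=\frac2\lambda\,(r_0^2-r^2)+O\Bigl(\lambda\ln\frac{r_0}{r}\Bigr).
\end{equation}
The stretch from $r_0$ to $r_0/2$ has duration of order $r_0^2/\lambda$. On it
both \eqref{boundA} and \eqref{boundF} are equalities up to relative errors
$O(\lambda^2/r_0^2)$. Letting $r_0\to\infty$, we see that \emph{the constants
$1/\lambda$ and $\frac14$ in} (I) \emph{cannot be improved.}

\section{Summary and Conclusions}

Israel's firewall has a finite temperature, and it is the same for all large
holes. In the horizon's rest frame the ground state carries a flux close to
$-\frac14$ in each direction. The outgoing modes are heated to $T_*$, which
cancels their share. The ingoing modes stay in the ground state, and their
uncancelled share is what shrinks the hole. In ordinary units the thermal power
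is $c^5/4G$, independent of the mass, of $\hbar$ and of $N$. No state that obeys
\eqref{QEI} can sustain a timelike horizon with a smaller excess of heat over
gravitating flux.

The usual thermodynamics follows. With $S=\pi r^2/\hbar$, equations
\eqref{main1} and \eqref{main2} give $T_*\dot S=-\Fo+O(\eta)$, the Clausius
relation for a radiating surface. Referred to advanced time, the temperature is
$T_*W=e^\psi(\hbar/4\pi r)[1+O(\eta)]$, which is Hawking's value times the
redshift factor $e^\psi$. The Hawking temperature rises during evaporation
because the redshift to the surface decreases, while the surface itself stays at
$T_*$.

These are theorems about the mean-field equations of the (1+1)-dimensional
model, which omits backscattering and higher partial waves. Since $T_*$ lies at
the species scale, we do not claim that its numerical value carries over to a
full four-dimensional theory. Nor do the results decide whether the radiation
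returns the information that fell in.

\appendix

\section{Derivation of (\ref{uder}), (\ref{vder}) and (\ref{transport})}\label{appA}

We use $s_r=r/s$, $w_r=w/s$ and $\lambda^2/w=r-s$. By \eqref{wave2},
\begin{equation*}
y_u=sr_{uv}+\frac rs\,r_ur_v=-\frac{re^{2\rho}}{4s},\qquad
p_u=\frac sw\,\rho_{uv}-\frac{r_ur_v}{sw}=\frac{e^{2\rho}}{4sw}.
\end{equation*}
Conversely, these two equations imply \eqref{wave2}. From the second alone,
\begin{equation*}
P_u=2pp_u-p_{uv}=p_u\bigl[2p-2\rho_v+r_v(\ln sw)_r\bigr]
=p_ur_v\Bigl(\frac2w+\frac w{s^2}\Bigr)=\tfrac12e^{2\rho}yJ .
\end{equation*}

Put $\Omega=\frac12r^2+\lambda^2\rho$. Then $\Omega_v=y+\lambda^2p$ and
$\Omega_{uv}=-\frac14e^{2\rho}$. The first equation of \eqref{constr} reads
\begin{equation*}
\Omega_{vv}+\ti=r_v^2+2r\rho_vr_v+\lambda^2\rho_v^2=\lambda^2p^2+2py ,
\end{equation*}
which is \eqref{vder} when $\ti=0$. The second reads
$\tout=-\Omega_{uu}+r_u^2+2r\rho_ur_u+\lambda^2\rho_u^2$. By \eqref{wave2}, the
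$v$-derivative of this expression is
$\frac12e^{2\rho}\rho_u+2\rho_u\Omega_{uv}=0$. So this constraint is preserved
by the wave equations, and by symmetry so is the first.

With the definitions \eqref{psi} and \eqref{mus}, equation \eqref{wave2} says
\begin{equation*}
\frac{r_{uv}}{r_u}=\frac r{s^2}\bigl(\tfrac12e^\psi-r_v\bigr)=\kappa,\qquad
\partial_r\rho_v=-\frac\kappa r .
\end{equation*}
Hence $\psi_v=2\rho_v-\kappa$ and
$\partial_v\partial_r=\partial_r\partial_v-\kappa\partial_r$. Since
$y_r=re^\psi/2s$, we have $\mu_r=\frac12e^\psi\sigma$, and so
$\kappa_r=\kappa(1/r-3r/s^2)+re^\psi\sigma/2s^3$. Therefore
\begin{equation*}
\partial_v\psi_r=-\frac{2\kappa}r-\kappa_r-\kappa\psi_r
=\frac{3\lambda^2\kappa}{rs^2}-\frac{re^\psi\sigma}{2s^3}-\frac{\kappa\sigma}s .
\end{equation*}
Substitution in $\sigma_v=s\,\partial_v\psi_r+rr_v\sigma/s^2$ gives
\eqref{transport}.

\section{Derivation of (\ref{est})}\label{appB}

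Let $P_n=\partial_v^nP$. Differentiating \eqref{uder}, and integrating from past
null infinity, gives
\begin{equation}\label{rec}
P_n=\int_r^\infty e^\psi K_n\,\dd r,\qquad K_0=yJ,\qquad
K_{n+1}=(\partial_v+2\rho_v)K_n .
\end{equation}
The derivatives in the last formula are evaluated by the rules
\begin{equation}\label{rules}
r_v=\frac ys,\qquad \rho_v=p-\frac y{sw},\qquad y_v=\lambda^2P_0+2py,\qquad
p_v=p^2-P_0,\qquad\partial_vP_n=P_{n+1}.
\end{equation}
For example,
\begin{equation}\label{K1}
K_1=(\lambda^2P_0+4py)J+\frac{y^2}s\Bigl(J_r-\frac{2J}w\Bigr),
\end{equation}
and $K_2$ is a polynomial in $y,p,P_0,P_1$ with coefficients depending on $r$.
Thus $y,p,P_0,P_1,P_2$ are obtained from $e^\psi$ by five successive
integrations along the ray. These formulae are unchanged by constant rescalings
of $v$ and of lengths, so we may take $r_h=1$ and $\psi(1)=0$. Then
$\lambda^2\le\eta$, and we assume $\eta\le\frac1{20}$.

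Let $X^0$ be the value that a quantity $X$ takes when $\lambda=0$ and
$\psi\equiv0$. Say that $X$ has type $(n,d)$ if, for $r\ge1$,
\begin{equation*}
|X^0|\le Cr^n,\qquad|X-X^0|\le C\eta\,r^{\,n+d/10}.
\end{equation*}
Types add under multiplication. The operation $\int_r^\infty$ takes $(n,d)$ to
$(n+1,d)$ when $n+d/10<-1$, and $\int_1^r$ takes $(0,1)$ to $(1,1)$. A product
$r^is^jw^k$ has type $(i+j+k,0)$, and $\lambda^2$ has type $(0,0)$. By
\eqref{psi}, $|\psi|\le\delta\ln r$. Hence
$|e^\psi-1|\le\delta r^\delta\ln r$, and $e^\psi$ has type $(0,1)$.

Equations \eqref{ints} now assign the types $(1,1)$, $(-1,1)$, $(-3,1)$ and
$(-2,2)$ to $y$, $p$, $K_0$ and $P_0$. Each rule in \eqref{rules} lowers $n$ by
one and raises $d$ by one, as does multiplication by $\rho_v$. So $K_1$, $P_1$,
$K_2$, $P_2$ have, in turn, the types $(-4,2)$, $(-3,3)$, $(-5,3)$, $(-4,4)$.
All the integrals converge. At $r=1$, each of $p,P_0,P_1,P_2$ differs from its
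comparison value by $O(\eta)$.

The comparison values are those of the Schwarzschild metric, which satisfies the
same recursion:
\begin{equation*}
y^0=\frac{r-1}2,\qquad p^0=\frac1{4r},\qquad
P_0^0=\frac3{16r^2}-\frac1{8r^3},\qquad
P^0_{n+1}=\frac{r-1}{2r}\,\partial_rP_n^0 .
\end{equation*}
At the horizon, therefore,
\begin{equation*}
p=\tfrac14+O(\eta),\qquad P=\tfrac1{16}+O(\eta),\qquad P_1=O(\eta),\qquad P_2=O(\eta).
\end{equation*}
With \eqref{W} this gives the first two estimates in \eqref{est}.

Along the horizon, $P_n'=P_{n+1}+u'\partial_uP_n=P_{n+1}+\frac12W^2K_n$. Since
$y=0$ there, \eqref{rec} and \eqref{K1} give
\begin{equation*}
P'=P_1=O(\eta),\qquad P''=P_2+\tfrac12\lambda^2W^2PJ=O(\eta).
\end{equation*}
Now $2\ln W=\ln4\lambda^2+\ln P+\ln(s/r)$ and $r'=O(\lambda^2)$, so
$W'/W=O(\eta)$. Moreover $\psi'=2p-re^\psi/2s^2+r'\psi_r=O(1)$, whence
$r''=r'(2W'/W-\psi')=O(\lambda^2)$. A second differentiation of $\ln W$ then
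gives $W''/W=O(\eta)$.

\section{Existence and Continuation of the Solution}\label{appC}

On $v=0$ choose $r=-u/2$. The data determine
$2\rho=\psi=-\int_r^\infty T_{rr}\,\dd r/r$, and $y$ is given by \eqref{ints}
with $r_h=r_0$.

Fix $u_1<-2\lambda$. Consider the continuous functions $(r,\rho,y)$ on
$u\le u_1$ for which $r+u/2$, $u\rho$ and $y/u$ are bounded, with the
corresponding supremum norms. Define
\begin{equation*}
p=\int_{-\infty}^u\frac{e^{2\rho}}{4sw}\,\dd u,\qquad
P=\int_{-\infty}^u\tfrac12e^{2\rho}yJ\,\dd u ,
\end{equation*}
so that $up$ and $u^2P$ are bounded. The first three equations of \eqref{rules}
are then an ordinary differential equation in $v$ on a Banach space. Its
right-hand side is smooth where $\inf r>\lambda$. It is bounded and Lipschitz on
bounded sets on which $r$ stays a fixed distance above $\lambda$.

There is thus a unique local solution, smooth in $v$ in these norms, and this
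gives the fall-off required by the Unruh condition. It is also smooth in $u$, by
induction: at fixed $u$ the equations form a three-dimensional system whose
coefficients $p,P$ have one more $u$-derivative than the unknowns. Solutions for
different $u_1$ agree where both are defined.

This solution satisfies the field equations. By Appendix \ref{appA}, $P$ and
$p^2-p_v$ have the same $u$-derivative, and both vanish at infinity, so they are
equal. The quantity $Z=y_u+re^{2\rho}/4s$ vanishes initially and obeys
\begin{equation*}
Z_v=2pZ+\tfrac14e^{2\rho}y\Bigl[2\lambda^2J+\frac2{sw}-\frac{2r}{s^2w}
-\frac{\lambda^2}{s^4}\Bigr]=2pZ .
\end{equation*}
So $Z=0$, and \eqref{uder} and \eqref{vder} hold. The remaining constraint
defines $\tout(u)$.

Since $(sr_u)_v=y_u=-re^{2\rho}/4s$, the derivative $r_u$ stays negative and
tends to $-\frac12$ as $u\to-\infty$. Thus $\psi\to0$ there. On any region
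$\mathcal R$ the functions $e^\psi$, $r_v$ and $y_v$ are bounded, and
$\psi_v=2\rho_v-\kappa=O(1/|u|)$. Hence
$\mu_v=\frac12e^\psi(rr_v/s+s\psi_v)-y_v$ is bounded, as was assumed in Section
\ref{secIII}.

Now take $\eta_0\le\frac1{20}$, $\epsilon_0=\eta_0/3$ and
$r_1=\lambda/\sqrt{\epsilon_0}$. Let $0\le v<v_*$ be the maximal interval on
which the horizon and its past exist with $r_h>r_1$. By \eqref{massless}, result
(II) applies on this interval. The radius $r_h$ decreases, and we must show that
it tends to $r_1$. Suppose instead that it stays above some $r_2>r_1$.

If $v_*=\infty$, use \eqref{est} in the scale-invariant form
$|(1/W)'|\le C/\lambda$. It implies $\tau=\int W\dd v=\infty$. This is
impossible, because by \eqref{main2} $r^2$ decreases at a proper rate bounded
away from zero.

If $v_*<\infty$, let $u_*$ be the limiting value of $u$ on the horizon. Then
$r\ge r_2$ in $\{u<u_*,\ v<v_*\}$, and in particular $u_*\le-2r_2$. Since
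$\sigma\ge0$ and $\psi$ vanishes at infinity, $e^\psi\le1$. Equations
\eqref{ints} give $0<p\le1/2w$ and $|y|\le\frac12|s-s_h|$, where $s_h$ refers to
the horizon on the same ingoing ray. So $r_v$ and $r\rho_v$ are bounded, and
hence so are the three norms. Integrating $(sr_u)_v=y_u$ and
$(\rho_u+r_u/w)_v=p_u$ bounds the $u$-derivatives near $u_*$. The solution
therefore extends to $u\le u_*$, and then, by the differential equation in $v$,
beyond $v_*$.

It also extends to a thin strip $u>u_*$. In the variables $\int s\,\dd r$ and
$\rho+\int\dd r/w$, the first two equations of \eqref{uder} are wave equations
with no first-derivative terms. Picard iteration solves them in such a strip
from data on $u=u_*$ and $v=0$, and the constraints propagate by Appendix
\ref{appA}. Finally, $y=0$ and $y_u<0$ at $(u_*,v_*)$, so the horizon continues
through that point. This contradicts the definition of $v_*$.

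\end{document}
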